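\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pp}{pp}
\newcommand{\reg}{{\sf Reg}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pcfcom}[1]{\pcf_{#1\text{\rm-com}}}
\numberwithin{equation}{section}

\begin{document}
\title{Domination and Covering at Countable Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
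\begin{abstract}
We prove in ZFC that for $\kappa\geq\beth_\omega$, the covering number $\cov(\lambda,\kappa,\theta,2)$ is the number of functions needed to dominate the product of the regular cardinals up to $\lambda$ on each set of fewer than $\theta$ coordinates, disregarding a bounded part of $\kappa$. This removes the uncountability hypothesis from one half of the cov vs.\ pp Theorem, and answers a question of Eisworth for all $\mu\geq\beth_\omega$. In particular, if $\mu$ is a strong limit of countable cofinality, then dominating on countable sets of regular cardinals below $\mu$ already takes $2^\mu$ functions. Our main tool is Shelah's revised GCH. We also show that compactness for $\pp_{\Gamma(\theta,\sigma)}$ can fail only if the revised GCH fails at a singular cardinal.
\end{abstract}
\keywords{pcf theory, covering numbers, pseudopowers, revised GCH}
\subjclass[2010]{03E04, 03E10}
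\maketitle

\section{Background and Definitions}

A basic aim of pcf theory is to compute covering numbers, and with them cardinal exponentiation, from products of regular cardinals. We show how to do this in the case where Shelah's cov vs.\ pp Theorem is silent. Our notation follows \cite{AM} and \cite{compact}.

Let $\mu$ be singular of countable cofinality. Call a family $\mathcal F\subseteq\prod(\mu\cap\reg)$ \emph{locally dominating} if for every countable $B\subseteq\mu\cap\reg$ and every $g\in\prod B$, some member of $\mathcal F$ exceeds $g$ on $B$ outside a bounded subset of $\mu$. Write $\dd(\mu)$ for the least size of such a family. It is easy to see that
\begin{equation}\label{three}
\pp(\mu)\leq\dd(\mu)\leq\cov(\mu,\mu,\aleph_1,2).
\end{equation}
Whether the two ends of (\ref{three}) are equal is Shelah's cov vs.\ pp problem. In the last section of \cite{compact}, Eisworth asks whether at least two of the three cardinals can be proved equal. The second inequality gives the following version.

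\begin{question}\label{qmain}
If $\mu$ is singular of countable cofinality, is $\dd(\mu)=\cov(\mu,\mu,\aleph_1,2)$?
\end{question}

We show that the answer is yes for every $\mu\geq\beth_\omega$, and hence for every strong limit $\mu$. No assumption is made about fixed points, inaccessible cardinals or pseudopowers. The result is a special case of Theorem~\ref{main}, which computes $\cov(\lambda,\kappa,\theta,2)$ in the same way for all $\kappa\geq\beth_\omega$.

Equalities of this kind were known in two situations. The first is Shelah's classical one, where the regular cardinals involved form a progressive set (see Section~5 of \cite{AM}). The second is where a set may be covered by a union of fewer than $\sigma$ members of the family, with $\sigma$ regular and \emph{uncountable}. This rests on Theorem~5.4 of Chapter~II of \cite{cardarith}; see Corollary~6.1 of \cite{compact} and, most recently, Theorem~1 of \cite{covering}. Those proofs refine a cover $\omega$ times and use the uncountability of $\sigma$ to keep all the stages. For $\sigma=\aleph_0$, Shelah has obtained results under additional pcf hypotheses in Section~5 of Chapter~IX of \cite{cardarith} and Section~1 of \cite{430}.

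Several ingredients of our proof are Shelah's. One is to recover a set from its characteristic function by intersecting clubs. Another, which we recall from his work on countable cofinality, is to build a chain of length $\omega_1$ and then cover uncountably many of the functions used along it. The latter requires a covering hypothesis at $\aleph_1$ that need not hold. Our contribution is to arrange the argument so that the coordinates which matter are fixed \emph{before} the cover is chosen. The chain can then be much longer than the set being covered, and the revised GCH supplies a length that works.

The revised GCH also bears on the main open question of \cite{compact}, which asks whether $\pp_{\Gamma(\theta,\sigma)}(\mu)$ is attained when it is weakly inaccessible. Theorem~\ref{compactness} shows that a counterexample would refute the revised GCH at a singular cardinal below $\mu$.

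We should be clear about what is left open. We do not prove that the first inequality in (\ref{three}) is an equality, so we do not solve the cov vs.\ pp problem. Below $\beth_\omega$ we obtain Question~\ref{qmain} only from a conjecture of Shelah, and our answer to the compactness question is also conditional.

Recall that $\cov(\lambda,\kappa,\theta,\sigma)$ is the least size of a family $\mathcal P\subseteq[\lambda]^{<\kappa}$ such that each member of $[\lambda]^{<\theta}$ is contained in a union of fewer than $\sigma$ members of $\mathcal P$. For $A$ progressive, $\pcfcom{\sigma}(A)$ is the set of true cofinalities of $\prod A$ modulo $\sigma$-complete ideals, and $\pcf_{\Gamma(\theta,\sigma)}(A)$ is the union of the sets $\pcfcom{\sigma}(E)$ for $E\in[A]^{<\theta}$. The set $\PP_{\Gamma(\theta,\sigma)}(\mu)$ and its supremum $\pp_{\Gamma(\theta,\sigma)}(\mu)$ are as in Section~4 of \cite{compact}.

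\section{On $\dd(\lambda,\kappa,\theta)$}

Throughout Sections~2--4 we fix cardinals
\begin{equation}\label{standing}
\aleph_1\leq\theta\leq\kappa\leq\lambda.
\end{equation}
We exclude the degenerate case where $\lambda=\kappa$ is singular of cofinality at least $\theta$.

\begin{definition}\label{ddef}
$\dd(\lambda,\kappa,\theta)$ is the least size of a family $\mathcal F\subseteq\prod(\lambda^+\cap\reg)$ with the following property. For every $B\subseteq\lambda^+\cap\reg$ of size less than $\theta$ and every $g\in\prod B$, there are $f\in\mathcal F$ and an ordinal $\eta<\kappa$ such that
\begin{equation}
(\forall\tau\in B\setminus\eta)\,[g(\tau)<f(\tau)].
\end{equation}
\end{definition}

Two cases are of special interest. Closing a family under finite maxima does not change its size, so in the notation of \cite{compact} we have
\begin{equation}\label{dictone}
\dd(\mu,\mu,\theta)=\cf^{\aleph_0}_{<\theta}\Bigl(\prod(\mu\cap\reg)/J^{\bd}[\mu]\Bigr)
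\end{equation}
for $\mu$ singular with $\cf(\mu)<\theta$, and
\begin{equation}\label{dicttwo}
\dd(\lambda,\nu^+,\theta)=\cf^{\aleph_0}_{<\theta}\Bigl(\prod\bigl((\nu,\lambda]\cap\reg\bigr)\Bigr).
\end{equation}
In particular $\dd(\mu)=\dd(\mu,\mu,\aleph_1)$. The next proposition is standard.

\begin{proposition}\label{easy}
$\lambda\leq\dd(\lambda,\kappa,\theta)\leq\cov(\lambda,\kappa,\theta,2)$.
\end{proposition}

\begin{proof}
Taking $B=\{\tau\}$ shows that $\dd(\lambda,\kappa,\theta)\geq\tau$ for each regular $\tau\in[\kappa,\lambda]$. This gives the first inequality unless $\lambda=\kappa$ is singular. In that case fix a cofinal $B\subseteq\lambda\cap\reg$ with $|B|=\cf(\lambda)<\min(B)$, and note that $|B|<\theta$. Given functions $f_\alpha$ for $\alpha<\lambda$, define $g\in\prod B$ by
\[
g(\tau)=\sup\{f_\alpha(\tau):\alpha<\sup(B\cap\tau)\}.
\]
Each $f_\alpha$ is at most $g$ on a tail of $B$, so $\lambda$ functions do not suffice.

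For the second inequality, given $Y\in[\lambda]^{<\kappa}$ let
\begin{equation}\label{char}
f_Y(\tau)=\begin{cases}\sup(Y\cap\tau)+1&\text{if }|Y|<\tau,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $Y$ contains the range of $g\in\prod B$, then $g(\tau)<f_Y(\tau)$ for all $\tau\in B$ above $|Y|$.
\end{proof}

The tool we use to go in the other direction is the following.

\begin{definition}
The \emph{revised GCH holds at} an uncountable limit cardinal $\chi$ if for every $\nu\geq\chi$ there is a regular $\rho<\chi$ with $\cov(\nu,\chi,\chi,\rho)\leq\nu$.
\end{definition}

\begin{fact}[Shelah \cite{460}]\label{rgch}
The revised GCH holds at every singular strong limit cardinal.
\end{fact}

Shelah conjectures in Section~1 of \cite{666} that it holds at $\aleph_\omega$ as well.

\section{On hulls}

We now describe the sets that make up our covering family. For each limit ordinal $\beta$ with $0<\beta\leq\lambda$, fix a club $C_\beta\subseteq\beta$ of order type $\cf(\beta)$, and let $c_\beta:\cf(\beta)\to C_\beta$ be its increasing enumeration. For $\beta=\gamma+1$, let $C_\beta=\{\gamma\}$ and $\cf(\beta)=1$. Fix also an uncountable regular cardinal $\rho<\kappa$.

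\begin{definition}\label{hull}
Let $K\subseteq\prod(\lambda^+\cap\reg)$ and $\omega\leq\eta<\kappa$. The \emph{hull} $H(K,\eta)$ is the smallest set $H\subseteq\lambda+1$ such that $\lambda\in H$ and the following hold for every nonzero $\beta\in H$.
\begin{enumerate}
\item If $\cf(\beta)<\eta$, then $C_\beta\subseteq H$.
\item If $\tau=\cf(\beta)\geq\eta$, and $\delta<\tau$ is a limit point of $\{f(\tau):f\in K\}$ with $\cf(\delta)=\rho$, then $c_\beta[C_\delta]\subseteq H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{small}
If $|K|<\kappa$, then $|H(K,\eta)|<\kappa$.
\end{lemma}

\begin{proof}
Let $\nu=|K|+|\eta|+\rho$, so $\nu<\kappa$. A set of at most $\nu$ ordinals has at most $\nu$ limit points. Hence each $\beta$ contributes at most $\nu$ ordinals through (1) and (2), and the hull, which is reached in $\omega$ steps, has size at most $\nu$.
\end{proof}

The point of clause (2) is that the ordinals $c_\beta[C_\delta]$ depend on $\delta$ alone. It does not matter which functions in $K$ witness that $\delta$ is a limit point.

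\section{Main Theorem}

The result of this section holds for all cardinals as in (\ref{standing}), and it does not use the revised GCH.

\begin{theorem}\label{bound}
Let $\Lambda=\dd(\lambda,\kappa,\theta)$. Suppose $\rho<\kappa$ is an uncountable regular cardinal different from $\cf(\kappa)$, and either $\rho<\aleph_\omega$ or $2^\rho<\kappa$. Then
\begin{equation}
\cov(\lambda,\kappa,\theta,2)\leq\Lambda+\cov(\Lambda,\kappa,\rho^+,\rho).
\end{equation}
\end{theorem}

Notice that there is no relation between $\rho$ and $\theta$. In the application to Question~\ref{qmain}, $\mathcal F$ dominates only on countable sets, while $\rho$ is some very large cardinal below $\beth_\omega$.

\begin{proof}
Let $\mathcal F$ be a family of size $\Lambda$ as in Definition~\ref{ddef}. Choose $\mathcal K\subseteq[\mathcal F]^{<\kappa}$ of size $\cov(\Lambda,\kappa,\rho^+,\rho)$ such that every subset of $\mathcal F$ of size at most $\rho$ is covered by fewer than $\rho$ members of $\mathcal K$. Since $\rho$ is regular, we have:
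\begin{itemize}
\item[$\circledast$] If $I\subseteq\rho$ is unbounded and $f_i\in\mathcal F$ for $i\in I$, then for some $K\in\mathcal K$ the set $\{i\in I:f_i\in K\}$ is unbounded in $\rho$.
\end{itemize}
Define
\begin{equation}
\mathcal P=\{H(K,\eta)\cap\lambda:K\in\mathcal K,\ \omega\leq\eta<\kappa\}.
\end{equation}
By Lemma~\ref{small}, $\mathcal P\subseteq[\lambda]^{<\kappa}$. By Proposition~\ref{easy} we have $\kappa\leq\Lambda$, so $|\mathcal P|\leq\Lambda+|\mathcal K|$. We fix $X\in[\lambda]^{<\theta}$ and find a single member of $\mathcal P$ containing it.

Let $\theta_0=|X|+\aleph_0$ and $\theta_1=\theta_0+\rho$. Then $\theta_0<\theta$ and $\theta_1<\kappa$.

\begin{claim}\label{kappazero}
There is a cardinal $\kappa_0$ with $\theta_1\leq\kappa_0<\kappa$ such that whenever $|T|\leq\theta_1$, the partial order $([T]^{\leq\theta_0},\subseteq)$ has a cofinal subset of size at most $\kappa_0$.
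\end{claim}

\begin{proof}
If $\rho\leq\theta_0$, then $\{T\}$ is cofinal and we take $\kappa_0=\theta_1$. Otherwise $\theta_1=\rho$. If $\rho<\aleph_\omega$, take $\kappa_0=\rho$ and use the usual induction showing $\cf([\aleph_n]^{\leq\theta_0},\subseteq)\leq\aleph_n$. In the remaining case take $\kappa_0=2^\rho$.
\end{proof}

Let $R=(\kappa_0,\lambda]\cap\reg$. Every nonzero $\beta\leq\lambda$ satisfies either $\cf(\beta)\leq\kappa_0$ or $\cf(\beta)\in R$.

\medskip
\noindent\emph{The chain.} By recursion on $i<\rho$ we define functions $g_i\in\prod R$ and an increasing sequence of sets $Y_i\subseteq\lambda+1$ with $|Y_i|\leq\theta_1$. We start with $g_0=0$ and $Y_0=\{\lambda\}$. At limit stages we take pointwise suprema and unions. This is legitimate because $\rho<\min(R)$.

Given $g_i$ and $Y_i$, let
\begin{equation}
T_i=R\cap\{\cf(\beta):\beta\in Y_i\},
\end{equation}
and use Claim~\ref{kappazero} to choose a cofinal $\mathcal B_i\subseteq[T_i]^{\leq\theta_0}$ of size at most $\kappa_0$. For each $B\in\mathcal B_i$, choose $f_{i,B}\in\mathcal F$ and $\eta_{i,B}<\kappa$ such that
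\begin{equation}\label{above}
(\forall\tau\in B\setminus\eta_{i,B})\,[g_i(\tau)<f_{i,B}(\tau)].
\end{equation}
Next choose $g_{i+1}\in\prod R$ so that for every $\tau\in R$,
\begin{enumerate}
\item[(a)] $g_{i+1}(\tau)>g_i(\tau)$, and $g_{i+1}(\tau)>f_{i,B}(\tau)$ for all $B\in\mathcal B_i$;
\item[(b)] $c_\beta(g_{i+1}(\tau))\geq x$ whenever $\beta\in Y_i$, $\cf(\beta)=\tau$ and $x\in X\cap\beta$.
\end{enumerate}
These clauses put at most $\kappa_0$ lower bounds on $g_{i+1}(\tau)$, each of them below $\tau$. As $\tau>\kappa_0$ is regular, they can be met. Finally, let $Y_{i+1}$ consist of $Y_i$ together with
\begin{enumerate}
\item[(c)] $\min(C_\beta\setminus x)$, for all $\beta\in Y_i$ with $\cf(\beta)\leq\kappa_0$ and all $x\in X\cap\beta$;
\item[(d)] $c_\beta(g_i(\cf(\beta)))$, for all $\beta\in Y_i$ with $\cf(\beta)\in R$.
\end{enumerate}
Clearly $|Y_{i+1}|\leq\theta_1$, and this completes the recursion.

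Let $Y=\bigcup_{i<\rho}Y_i$ and $g=\sup_{i<\rho}g_i\in\prod R$. For each $\tau\in R$ the sequence $\langle g_i(\tau):i<\rho\rangle$ is strictly increasing and continuous. Thus $\cf(g(\tau))=\rho$, and since $\rho$ is uncountable,
\begin{equation}\label{clubs}
\{j<\rho:g_j(\tau)\in C_{g(\tau)}\}\text{ is unbounded in }\rho.
\end{equation}

\medskip
\noindent\emph{The walks.} We now descend from $\lambda$ to each point of $X$ without leaving $Y$.

\begin{claim}\label{walk}
For each $x\in X$ there is a finite sequence $\lambda=\beta_0>\beta_1>\dots>\beta_m=x$ of members of $Y$ such that for all $n<m$,
\begin{enumerate}
\item $\beta_{n+1}\in C_{\beta_n}$, and
\item if $\tau=\cf(\beta_n)$ is in $R$, then $\beta_{n+1}\in c_{\beta_n}[C_{g(\tau)}]$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose we have reached $\beta_n\in Y_i$ with $\beta_n>x$. If $\cf(\beta_n)\leq\kappa_0$, let $\beta_{n+1}=\min(C_{\beta_n}\setminus x)$, which is in $Y_{i+1}$ by (c).

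Otherwise $\tau=\cf(\beta_n)\in R$. By (\ref{clubs}) there is $j>i$ with $g_j(\tau)\in C_{g(\tau)}$, and we let $\beta_{n+1}=c_{\beta_n}(g_j(\tau))$. Since $\beta_n\in Y_j$, clause (d) gives $\beta_{n+1}\in Y_{j+1}$. Since $g_j(\tau)\geq g_{i+1}(\tau)$, clause (b) gives $\beta_{n+1}\geq x$.

In both cases $x\leq\beta_{n+1}<\beta_n$, so we reach $x$ after finitely many steps.
\end{proof}

Fix one such walk for each $x\in X$. Let $B^*$ be the set of all $\tau\in R$ that occur as the cofinality of an ordinal on one of these walks. The walks are finite and lie in $Y$, so
\begin{equation}\label{bstar}
|B^*|\leq\theta_0\quad\text{and}\quad B^*\subseteq\bigcup_{i<\rho}T_i.
\end{equation}

\medskip
\noindent\emph{The cover.} Only now do we select functions from $\mathcal F$. For each $i<\rho$, choose $B_i\in\mathcal B_i$ containing $B^*\cap T_i$, and write $f_i=f_{i,B_i}$ and $\eta_i=\eta_{i,B_i}$.

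Since $\rho$ is regular and different from $\cf(\kappa)$, there is an ordinal $\eta$ with $\kappa_0<\eta<\kappa$ for which $\{i<\rho:\eta_i\leq\eta\}$ is unbounded. By $\circledast$ there is then a $K\in\mathcal K$ such that
\begin{equation}
I=\{i<\rho:\eta_i\leq\eta\text{ and }f_i\in K\}
\end{equation}
is unbounded in $\rho$.

\begin{claim}\label{limit}
If $\tau\in B^*\setminus\eta$, then $g(\tau)$ is a limit point of $\{f(\tau):f\in K\}$.
\end{claim}

\begin{proof}
The sets $T_i$ increase with $i$, so by (\ref{bstar}) we have $\tau\in B^*\cap T_i\subseteq B_i$ for all sufficiently large $i$. For such $i$ in $I$, (\ref{above}) and (a) give
\[
g_i(\tau)<f_i(\tau)<g_{i+1}(\tau).
\]
As $I$ is unbounded, these values $f_i(\tau)$ are cofinal in $g(\tau)$.
\end{proof}

To finish, let $\beta_0>\dots>\beta_m=x$ be the walk fixed for some $x\in X$. We show by induction that each $\beta_n$ is in $H=H(K,\eta)$. By definition $\beta_0=\lambda\in H$. Suppose $n<m$ and $\beta_n\in H$, and let $\tau=\cf(\beta_n)$.

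If $\tau<\eta$, then $\beta_{n+1}\in C_{\beta_n}\subseteq H$ by clause (1) of Definition~\ref{hull}.

If $\tau\geq\eta$, then $\tau\in R$ and therefore $\tau\in B^*\setminus\eta$. By Claim~\ref{limit}, clause (2) of Definition~\ref{hull} applies to $\delta=g(\tau)$. Hence $\beta_{n+1}\in c_{\beta_n}[C_{g(\tau)}]\subseteq H$.

Thus $X\subseteq H\cap\lambda\in\mathcal P$, as required.
\end{proof}

\section{Conclusions}

Combining Theorem~\ref{bound} with the revised GCH gives the result announced in the introduction.

\begin{theorem}\label{main}
Suppose $\aleph_1\leq\theta\leq\kappa\leq\lambda$, and it is not the case that $\lambda=\kappa$ is singular of cofinality at least $\theta$. If $\kappa\geq\beth_\omega$, then
\begin{equation}
\cov(\lambda,\kappa,\theta,2)=\dd(\lambda,\kappa,\theta).
\end{equation}
If the revised GCH holds at $\aleph_\omega$, then the same is true for all $\kappa\geq\aleph_\omega$.
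\end{theorem}

\begin{proof}
Let $\chi$ be $\beth_\omega$ in the first case and $\aleph_\omega$ in the second. The revised GCH holds at $\chi$, by Fact~\ref{rgch} or by assumption. Let $\Lambda=\dd(\lambda,\kappa,\theta)$. By Proposition~\ref{easy} we have $\Lambda\geq\lambda\geq\chi$, so there is a regular $\rho_0<\chi$ with $\cov(\Lambda,\chi,\chi,\rho_0)\leq\Lambda$.

Choose an uncountable regular $\rho\neq\cf(\kappa)$ with $\rho_0\leq\rho<\chi$. Then either $\rho<\aleph_\omega$ or $2^\rho<\beth_\omega\leq\kappa$, and
\begin{equation}
\cov(\Lambda,\kappa,\rho^+,\rho)\leq\cov(\Lambda,\chi,\chi,\rho_0)\leq\Lambda.
\end{equation}
Theorem~\ref{bound} gives $\cov(\lambda,\kappa,\theta,2)\leq\Lambda$, and Proposition~\ref{easy} gives the reverse inequality.
\end{proof}

By (\ref{dictone}), we obtain the missing case $\sigma=\aleph_0$ of the second equality in Corollary~6.1 of \cite{compact}.

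\begin{corollary}\label{singular}
If $\mu\geq\beth_\omega$ is singular and $\cf(\mu)<\theta\leq\mu$, then
\begin{equation}
\cov(\mu,\mu,\theta,2)=\cf^{\aleph_0}_{<\theta}\Bigl(\prod(\mu\cap\reg)/J^{\bd}[\mu]\Bigr).
\end{equation}
In particular, Question~\ref{qmain} has a positive answer for every $\mu\geq\beth_\omega$.
\end{corollary}

The next two corollaries translate this into cardinal exponentiation.

\begin{corollary}
If $\mu$ is any singular strong limit cardinal, then
\begin{equation}
2^\mu=\dd(\mu,\mu,\cf(\mu)^+)=\cf\Bigl(\prod(\mu\cap\reg),\leq\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
A set of size less than $\mu$ has fewer than $\mu$ subsets, so
\[
2^\mu=\mu^{\cf(\mu)}\leq\mu\cdot\cov(\mu,\mu,\cf(\mu)^+,2).
\]
Since $\mu\geq\beth_\omega$, Theorem~\ref{main} and Proposition~\ref{easy} show that the right side equals $\dd(\mu,\mu,\cf(\mu)^+)$. This is at most the cofinality of the full product, which is at most $2^\mu$.
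\end{proof}

\begin{corollary}
If $\theta$ is infinite and $\theta+\beth_\omega\leq\nu<\lambda$, then
\begin{equation}
\lambda^\theta=\nu^\theta\cdot\cf^{\aleph_0}_{<\theta^+}\Bigl(\prod\bigl((\nu,\lambda]\cap\reg\bigr)\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
We have $\lambda^\theta=\nu^\theta\cdot\cov(\lambda,\nu^+,\theta^+,2)$. Now apply Theorem~\ref{main} and (\ref{dicttwo}).
\end{proof}

For $\mu$ of countable cofinality, each countable cofinal $A\subseteq\mu\cap\reg$ has its own family of at most $\pp(\mu)$ functions that is cofinal in $\prod A/J^{\bd}[A]$ (Theorem~1 of \cite{compact}). Our result says that the cov vs.\ pp problem is exactly the problem of choosing these families uniformly.

\begin{corollary}\label{exchange}
The following are equivalent for $\mu\geq\beth_\omega$ of countable cofinality.
\begin{enumerate}
\item $\pp(\mu)=\cov(\mu,\mu,\aleph_1,2)$.
\item There is one family of $\pp(\mu)$ functions in $\prod(\mu\cap\reg)$ whose restrictions are cofinal in $\prod A/J^{\bd}[A]$ for every countable cofinal $A\subseteq\mu\cap\reg$.
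\end{enumerate}
\end{corollary}

\begin{proof}
Statement (2) says that $\dd(\mu)\leq\pp(\mu)$. Apply (\ref{three}) and Corollary~\ref{singular}.
\end{proof}

We turn to compactness. Fix regular cardinals $\aleph_0<\sigma<\theta$ and write $\Gamma$ for $\Gamma(\theta,\sigma)$. We need the following known results.

\begin{fact}\label{facts}
Let $\mu>\theta$ be singular with $\sigma\leq\cf(\mu)<\theta$.
\begin{enumerate}
\item $\pp_\Gamma(\mu)=\cov(\mu,\mu,\theta,\sigma)$. (Shelah; see Theorem~5 of \cite{compact}.)
\item $\PP_\Gamma(\mu)$ is an initial segment of the regular cardinals above $\mu$. It contains $\PP_\Gamma(\nu)$ whenever $\mu<\nu\leq\pp_\Gamma(\mu)$ and $\sigma\leq\cf(\nu)<\theta$. It also contains every regular cardinal above $\mu$ that lies in $\PP_\Gamma(\nu)$ for unboundedly many such singular $\nu<\mu$. (Shelah; see Section~1.4 of \cite{dichotomy}.)
\item If $\kappa=\pp_\Gamma(\mu)$ is weakly inaccessible and not in $\PP_\Gamma(\mu)$, then there is a progressive cofinal $A\subseteq\mu\cap\reg$ such that $\pcf_\Gamma(A\setminus\eta)\cap\kappa$ is unbounded in $\kappa$ for all $\eta<\mu$. (Theorem~6 of \cite{compact} and its proof.)
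\item If $A$ is progressive and $\rho$ is regular, then $A$ is covered by fewer than $\rho$ generators $B_\tau[A]$ with $\tau\in\pcfcom{\rho}(A)$. (Claim~6.7F of \cite{430}.)
\item Suppose $A=\bigcup_{\xi\in u}A_\xi$ is progressive, $\rho$ is regular, and $\max\pcf(A)$ belongs to $\pcfcom{\rho}(A)$ but to no $\pcfcom{\rho}(A_\xi)$. Then it belongs to $\pcfcom{\rho}(C)$ for some $C\subseteq\bigcup_{\xi\in u}\pcfcom{\rho}(A_\xi)$ with $|C|\leq|u|$. (Section~2.2 of \cite{dichotomy}.)
\end{enumerate}
\end{fact}

\begin{theorem}\label{compactness}
Suppose $\aleph_0<\sigma\leq\cf(\mu)<\theta<\mu$ with $\sigma$ and $\theta$ regular. Suppose $\kappa=\pp_\Gamma(\mu)$ is weakly inaccessible and $\kappa\notin\PP_\Gamma(\mu)$. Then there is a singular cardinal $\chi$ such that
\begin{enumerate}
\item $\theta<\chi<\mu$ and $\sigma\leq\cf(\chi)<\theta$,
\item $\pp_\Gamma(\chi)\geq\kappa$, and
\item the revised GCH fails at $\chi$. In particular, $\chi$ is not a strong limit.
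\end{enumerate}
\end{theorem}

\begin{proof}
We first find $\eta\in[\theta,\mu)$ such that
\begin{equation}\label{nojump}
C\in[(\eta,\kappa)\cap\reg]^{<\theta}\Longrightarrow\pcfcom{\sigma}(C)\subseteq\kappa.
\end{equation}
Suppose that for some $\eta$ the set $C$ is a counterexample, as witnessed by the $\sigma$-complete ideal $J$. Let $\nu$ be least with $C\cap\nu\notin J$. Then $\nu\in(\eta,\kappa)$ is singular, $\sigma\leq\cf(\nu)<\theta$, and $\PP_\Gamma(\nu)$ has a member that is at least $\kappa$. By Fact~\ref{facts}(2) we have $\kappa\in\PP_\Gamma(\nu)$. By the same fact, the cardinals $\nu<\kappa$ with this property form a bounded subset of $\mu$. So (\ref{nojump}) holds for all sufficiently large $\eta<\mu$.

Fix such an $\eta$. Call a progressive set $A'$ \emph{large} if $\pcf_\Gamma(A')\cap\kappa$ is unbounded in $\kappa$. By Fact~\ref{facts}(3) there is a large $A\subseteq(\eta,\mu)$. Let $\chi$ be the least number of sets from $J_{<\kappa}[A]$ whose union is large. Singletons show that $\chi\leq|A|<\min(A)$. Fix witnesses $A_\xi$ for $\xi<\chi$, and write $A_u=\bigcup_{\xi\in u}A_\xi$ for $u\subseteq\chi$. Choose a cardinal $\lambda\in[\mu,\kappa)$ that bounds all the sets $\pcf(A_\xi)$.

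\begin{claim}\label{reduce}
If $\rho$ is regular and $\pcfcom{\rho}(A_u)\not\subseteq\kappa$, then $\pcfcom{\rho}(C)\not\subseteq\kappa$ for some $C\subseteq[\min(A),\lambda]\cap\reg$ with $|C|\leq|u|$.
\end{claim}

\begin{proof}
Let $\tau\geq\kappa$ be in $\pcfcom{\rho}(A_u)$. Apply Fact~\ref{facts}(5) to the generator $B_\tau[A_u]$ and its intersections with the sets $A_\xi$.
\end{proof}

A union of fewer than $\sigma$ sets from $J_{<\kappa}[A]$ cannot be large, since every proper $\sigma$-complete ideal on it gives one of those sets positive measure. So Fact~\ref{facts}(4) shows that $\pcfcom{\sigma}(A_\chi)\not\subseteq\kappa$. By Claim~\ref{reduce} and (\ref{nojump}), it follows that $\chi\geq\theta$.

\begin{claim}\label{bigcov}
$\cov(\chi,\chi,\theta,\sigma)\geq\kappa$.
\end{claim}

\begin{proof}
Suppose $\mathcal Q\subseteq[\chi]^{<\chi}$ witnesses otherwise. Let $\tau\in\pcf_\Gamma(A_\chi)$, as witnessed by a $\sigma$-complete ideal $J$ on a set $E$ of size less than $\theta$. Then $E$ is covered by fewer than $\sigma$ sets of the form $A_u$ with $u\in\mathcal Q$. One of these meets $E$ in a $J$-positive set, and for that one $\tau\in\pcf_\Gamma(A_u)$. Since $\kappa$ is regular and $|\mathcal Q|<\kappa$, some $A_u$ with $u\in\mathcal Q$ is large. This contradicts the minimality of $\chi$.
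\end{proof}

If $\cf(\chi)<\sigma$ or $\cf(\chi)\geq\theta$, then the proper initial segments of $\chi$ would contradict Claim~\ref{bigcov}. This proves (1), and (2) follows from Fact~\ref{facts}(1).

For (3), suppose that $\cov(\lambda,\chi,\chi,\rho)\leq\lambda$ for some regular $\rho<\chi$, with witness $\mathcal P$. We check that $\pcfcom{\rho}(C)\subseteq\lambda^+$ whenever $C\subseteq(\chi,\lambda]\cap\reg$ has size less than $\chi$. If instead $\tcf(\prod C/J)>\lambda$ with $J$ $\rho$-complete, then some $g\in\prod C$ bounds, modulo $J$, all the functions $f_Y$ of (\ref{char}) with $Y\in\mathcal P$. Covering the range of $g$ by fewer than $\rho$ members of $\mathcal P$ then expresses $C$ as a union of fewer than $\rho$ sets in $J$, which is impossible.

Since $\lambda^+<\kappa$, Claim~\ref{reduce} now gives $\pcfcom{\rho}(A_u)\subseteq\kappa$ for every bounded $u\subseteq\chi$. By Fact~\ref{facts}(4), each such $A_u$ is a union of fewer than $\rho$ sets from $J_{<\kappa}[A]$. Hence $A_\chi$ is a union of at most $\rho\cdot\cf(\chi)<\chi$ such sets, contradicting the minimality of $\chi$. So the revised GCH fails at $\chi$, and Fact~\ref{rgch} shows that $\chi$ is not a strong limit.
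\end{proof}

It is shown in \cite{compact} that a failure of compactness refutes Shelah's conjecture on inaccessible accumulation points. Theorem~\ref{compactness} adds a second obstruction.

\begin{corollary}
If the revised GCH holds at every singular cardinal, then $\pp_{\Gamma(\theta,\sigma)}(\mu)=^+\cov(\mu,\mu,\theta,\sigma)$ whenever $\aleph_0<\sigma\leq\cf(\mu)<\theta<\mu$ with $\sigma$ and $\theta$ regular. That is, the two cardinals are equal, and the supremum on the left is attained if it is regular.
\end{corollary}

\section{Questions}

The cardinal $\beth_\omega$ enters our proof only through the choice of $\rho$. By Theorem~\ref{bound}, a counterexample $\mu$ to Question~\ref{qmain} must satisfy $\cov(\dd(\mu),\mu,\aleph_{n+1},\aleph_n)>\dd(\mu)$ for every $n\geq1$.

\begin{question}
Does ZFC prove the conclusion of Theorem~\ref{main} for $\kappa<\beth_\omega$?
\end{question}

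By Corollary~\ref{exchange}, what remains of the cov vs.\ pp problem above $\beth_\omega$ is a statement about products alone. Its simplest instance is the following.

\begin{question}
Is there a locally dominating family of size $\pp(\beth_\omega)$ in $\prod(\beth_\omega\cap\reg)$?
\end{question}

Finally, the cardinal $\chi$ in Theorem~\ref{compactness} has uncountable cofinality and a very large pseudopower. Perhaps this can stand in for the strong limit hypothesis in Fact~\ref{rgch}.

\begin{question}
Can a singular cardinal $\chi$ satisfy all three conclusions of Theorem~\ref{compactness}?
\end{question}

\end{document}
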